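\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lm}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}

\newcommand{\proj}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\bF}{\mathsf{F}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bM}{\mathsf{M}}
\newcommand{\bV}{\mathsf{V}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\lan}{\left\langle}
\newcommand{\ran}{\right\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Black hole entropy and the Gromov-Witten theory of local curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Overview}

Let $X$ be a nonsingular 3-fold. The Gromov-Witten invariants of $X$ of
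degree $d$ and all genera form a series in a parameter $u$. According to the
correspondence of \cite{MNOP}, the series is a rational function of $e^{iu}$,
and hence has a value at a general real number $u$. We study the size of the
value when $u$ is fixed and $d$ is large.

Curves of large degree describe black holes in M-theory. The
Bekenstein-Hawking formula therefore predicts growth of the form
$$\exp\big(\bS\, d^{3/2}\big)$$
with an explicit constant $\bS$, see \cite{BMPV,KKV} and \cite{BHZ}. The
obstacle to a proof is that curves are counted with signs. Whether the
predicted growth survives the cancellations is the question raised by Denef and
Moore in \cite{DM}. For $K3\times E$, the growth can be extracted from an
automorphic formula \cite{ObPix}. Where no such formula is available, the
evidence known to us consists of numerical data \cite{AKP,HKMT} and of saddle
point calculations which assume the absence of cancellation \cite{BHZ,HM}.

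We prove here that the predicted growth does occur for local curves, the total
spaces of rank 2 bundles over curves. The result is a lower bound with
precisely the predicted constant. The bound holds for all large degrees, in
every genus of the base curve, and for every bundle of even degree.

We do not prove the matching upper bound. The question of \cite{DM} for compact
Calabi-Yau 3-folds is not answered by our methods.

\subsection{Local curves}

Let $C$ be a nonsingular projective curve of genus $g$, and let $L_1,L_2$ be
line bundles on $C$ of degrees $k_1,k_2$. A 2-dimensional torus scales the
summands of
$$X=L_1\oplus L_2$$
with weights $t_1,t_2$. Following \cite{BP}, the degree $d$ partition function
of $X$ is
$$
\bZ_d(g\,|\,k_1,k_2)=u^{d(2-2g+k_1+k_2)}\sum_{h}u^{2h-2}
\int_{[\overline{M}^\bullet_h(C,d)]^{vir}}
e\big(-R^\bullet\pi_*f^*(L_1\oplus L_2)\big)\,.
$$
Here, $\overline{M}^\bullet_h(C,d)$ parameterizes stable maps of genus $h$ with
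possibly disconnected domain which are nonconstant on every connected
component, $\pi$ and $f$ are the universal curve and map, and $e$ is the
equivariant Euler class.

If $k_1+k_2$ is even, $\bZ_d$ is a rational function of
$$y=e^{iu}$$
whose poles on the unit circle are roots of unity. Up to a monomial factor,
$\bZ_d$ is also the reduced Donaldson-Thomas partition function of $X$
\cite{OP2}. Define
\begin{equation}\label{entropy}
\bS=\frac{\sqrt{2u(2\pi-u)}}{3}
\left(k_1\sqrt{\frac{t_2}{t_1}}+k_2\sqrt{\frac{t_1}{t_2}}\,\right).
\end{equation}

\begin{Theorem}\label{main}
Let $g\geq 0$, and let $k_1+k_2$ be even. Fix real numbers $t_1,t_2>0$ and
$0<u<2\pi$ with $u/\pi$ irrational. Then $\bZ_d(g\,|\,k_1,k_2)>0$ for all $d$,
and
$$
\log \bZ_d(g\,|\,k_1,k_2)\ \geq\ \bS\, d^{3/2}-O\big(d^{5/4}\sqrt{\log d}\,\big)
$$
as $d\to\infty$.
\end{Theorem}

The signs of the weights matter. For $t_1=-t_2$ and $k_1+k_2\geq 0$, the closed
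formula of \cite{BP} shows $|\bZ_d|\leq \exp O(d\log d)$.

\subsection{Consequences}

The parity condition always holds in the Calabi-Yau case $k_1+k_2=2g-2$. For
$t_1=t_2=1$, we then obtain the local invariants attached in \cite{BP1} to a
genus $g$ curve in a Calabi-Yau 3-fold, and
$$\bS=\frac{2(g-1)}{3}\sqrt{2u(2\pi-u)}\,.$$
The local invariants of every curve of genus at least 2 therefore grow at least
as fast as $\exp(c\,d^{3/2})$ with $c>0$.

Define the connected series $\bF_d$ by
$$1+\sum_{d\geq 1}\bZ_d\,v^d=\exp\sum_{d\geq 1}\bF_d\,v^d\,.$$

\begin{Corollary}\label{conn}
Under the hypotheses of Theorem \ref{main}, if $\bS>0$, then
$$\limsup_{d\to\infty}\ d^{-3/2}\log|\bF_d|\ \geq\ \bS\,.$$
In particular, both series in $v$ have radius of convergence $0$.
\end{Corollary}

The poles of the functions $\bZ_d$ may accumulate on the unit circle, but the
growth is not caused by small denominators. Write
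$$\bZ_d=\frac{\sum_n a_{n,d}\,y^n}{Q_d(y)}\,,$$
where the numerator is a Laurent polynomial and $Q_d$ is any product of
cyclotomic polynomials which clears the poles.

\begin{Corollary}\label{coef}
Let $t_1,t_2>0$, and let $k_1,k_2\geq 0$ have even sum. Then
$$
\liminf_{d\to\infty}\ d^{-3/2}\log\sum_n|a_{n,d}|\ \geq\
\frac{\sqrt2\,\pi^2}{12}
\left(k_1\sqrt{\frac{t_2}{t_1}}+k_2\sqrt{\frac{t_1}{t_2}}\,\right).
$$
\end{Corollary}

\subsection{Black holes}

The discussion here explains the constant \eqref{entropy} and is not used in
the proofs.

Curve counting on $X$ is expected to be a limit of membrane counting on a
Calabi-Yau 5-fold, the total space of four line bundles on $C$ \cite{NO}. The
index of $d$ membranes wrapped on $C$ depends on the degrees $n_1,\dots,n_4$ of
the bundles and on four angles $\Delta_a$ with sum $2\pi$. Benini, Hristov, and
Zaffaroni \cite{BHZ,BZ} found that the logarithm of the index should be
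asymptotic to
\begin{equation}\label{bhz}
\frac{d^{3/2}}{3}\,\sqrt{2\Delta_1\Delta_2\Delta_3\Delta_4}\
\sum_{a=1}^4\frac{n_a}{\Delta_a}\,,
\end{equation}
and showed that \eqref{bhz} reproduces the entropy of magnetic black holes in
$AdS_4$. The theory of $X$ corresponds to
$$
n_1=k_1,\quad n_2=k_2,\quad \Delta_1=\epsilon t_1,\quad
\Delta_2=\epsilon t_2,\quad \Delta_3=u,\quad \epsilon\to 0\,.
$$
In the limit, \eqref{bhz} becomes $\bS\,d^{3/2}$. The index is a sum over the
solutions of a system of Bethe equations, and \eqref{bhz} is derived by
retaining a single solution. Theorem \ref{main} shows that, in the above limit,
the other solutions cannot cancel the retained one.

There is also a match with black holes in five dimensions. For a Calabi-Yau
3-fold of Picard rank 1 and degree $\kappa$, the predicted entropy of a
nonrotating black hole of charge $d$ is
$$\frac{4\pi}{3\sqrt{2\kappa}}\ d^{3/2},$$
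see \cite{HKMT}. The complement of a line in $\proj^3$ is
$\oh(1)\oplus\oh(1)$ over $\proj^1$. For $t_1=t_2$, the maximum of
\eqref{entropy} over $u$ is $2\sqrt2\,\pi/3$, which is the above coefficient
for $\kappa=1$.

\subsection{Methods}

Bryan and Pandharipande \cite{BP} proved that the degree $d$ theory of local
curves is governed by a Frobenius algebra. The algebra is isomorphic to the
quantum cohomology of the Hilbert scheme of $d$ points of $\C^2$ \cite{OP1}.
The partition function is a sum over the characters of the algebra. A
description of the sum by Bethe roots can be found in \cite{Sch}, see also
\cite{AO}.

In Section \ref{frob}, we show every term of the sum is positive for real $u$
and positive weights. A single large term is then sufficient. In Section
\ref{char}, we construct a character from the equilibrium of $d$ repelling
particles on a line. The equilibrium equations are not the usual Bethe
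equations of the Hilbert scheme. They are a limit of the equations in which the
equivariant and quantum parameters have exchanged roles, and they have the
advantage of arising from a convex function. In Section \ref{asym}, we compute
the minimum of the convex function for large $d$.

Three ingredients have close precedents. The operator $\bV$ of Section
\ref{vertex} is a degenerate form of the first integral of motion of
\cite{FKSW}. Lemma \ref{eigen} is a degenerate form of the Bethe ansatz of
Feigin, Jimbo, Miwa, and Mukhin \cite{FJMM}, and we follow their idea of
viewing a solution of the Bethe equations as a twisted trace. We work with the
classical Ruijsenaars-Schneider system in place of their shuffle algebra.
Finally, piecewise linear densities supported on a scale $\sqrt d$, as in
Section \ref{asym}, were found in \cite{BHZ,HM}.

\section{The Frobenius algebra}\label{frob}

\subsection{Conventions}

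The function $\bZ_d$ is homogeneous in $t_1,t_2$ of degree $d(2g-2-k_1-k_2)$.
Scaling the weights changes $\log\bZ_d$ by $O(d)$, so we assume from now on
$$t_1+t_2=1\,.$$
For every integer $n$, let
$$\sigma_n=2\sin\frac{nu}{2}\,,\qquad c_n=\cos\frac{nu}{2}\,.$$

Let $\Lambda=\bigoplus_d\Lambda_d$ be the polynomial ring in variables
$p_1,p_2,\dots$ with $\deg p_k=k$, and let $\partial_k=\partial/\partial p_k$.
For a partition $\mu$ of length $\ell(\mu)$, we write
$$p_\mu=\prod_i p_{\mu_i}\,,\qquad
\fz(\mu)=|\mathrm{Aut}\,\mu|\,\prod_i\mu_i\,.$$

\subsection{Structure of the theory}\label{facts}

We require the following results. The relative condition $\mu$ is identified
with the vector $p_\mu/\fz(\mu)$.

\begin{itemize}
\item[(i)] The relative invariants of local curves define a commutative
Frobenius algebra structure $\star$ on $\Lambda_d$ with unit
$\mathbf{1}=p_1^d/d!$ and pairing
$$(p_\mu,p_\nu)=\delta_{\mu\nu}\,\fz(\mu)\,(t_1t_2)^{-\ell(\mu)}\,.$$

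\item[(ii)] For $d\geq 2$, multiplication by the condition $(2,1^{d-2})$ is the
operator
\begin{multline*}
\bM=\frac12\sum_{k,l>0}\Big(kl\,p_{k+l}\,\partial_k\partial_l
+t_1t_2\,(k+l)\,p_kp_l\,\partial_{k+l}\Big)\\
+\sum_{k>0}\frac k2\Big(k\cot\frac{ku}2-\cot\frac u2\Big)\,p_k\partial_k\,.
\end{multline*}

\item[(iii)] The caps of levels $(-1,0)$ and $(0,-1)$ are the degree $d$ parts
$\eta_1$ and $\eta_2$ of
$$\exp\left(t_j\sum_{k>0}\frac{(-1)^{k-1}\,p_k}{k\,\sigma_k}\right),
\qquad j=1,2\,.$$
Their inverses for $\star$ are the caps of levels $(1,0)$ and $(0,1)$. If
$\Theta$ is the handle element of the Frobenius algebra, then
$$\bZ_d(g\,|\,k_1,k_2)=
\big(\Theta^{g}\star\eta_1^{-k_1}\star\eta_2^{-k_2},\mathbf 1\big)\,.$$

\item[(iv)] All relative invariants of local curves are rational functions of
$y^{1/2}$. The denominators are products of powers of $y^{1/2}$ and of factors
$1-y^r$ with $r\leq d$.
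\end{itemize}

Statements (i)-(iii) are proven in \cite{BP}. The operator $\bM$ is written
there in the variable $q=-y$, after the relative conditions have been rescaled
by powers of $i$. Statement (iv) is the denominator theorem of \cite{PP},
combined with the equivalence of the Gromov-Witten and stable pairs theories of
local curves \cite{BP,MPT,OP2}.

The coefficients in $u$ of the invariants are Laurent polynomials in $t_1,t_2$
by definition. Hence, so are the coefficients of the numerators in (iv). All of
the above data may therefore be specialized to
\begin{equation}\label{range}
t_1,t_2>0\,,\qquad 0<u<2\pi\,,\qquad u/\pi\notin\mathbb{Q}\,.
\end{equation}
The specialized values are real and depend continuously on the parameters.

\subsection{Positivity}

Assume \eqref{range}. The pairing on the real vector space $\Lambda_d$ is
positive definite, and the operators of $\star$-multiplication are self-adjoint
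and commute. Therefore, $\Lambda_d$ is a product of copies of $\R$.

Let $\chi:\Lambda_d\to\R$ be a character with idempotent $\pi_\chi$. Then
$$\chi(f)=\lambda_\chi\,(f,\pi_\chi)\,,\qquad
\lambda_\chi=(\pi_\chi,\pi_\chi)^{-1}.$$
The number $\lambda_\chi$ is the squared norm of $\chi$,
\begin{equation}\label{norm}
\lambda_\chi=\sum_{|\mu|=d}\frac{(t_1t_2)^{\ell(\mu)}}{\fz(\mu)}\,
\chi(p_\mu)^2\,.
\end{equation}
Since $\Theta=\sum_\chi\lambda_\chi\pi_\chi$, we have
\begin{equation}\label{sum}
\bZ_d(g\,|\,k_1,k_2)=\sum_\chi\lambda_\chi^{g-1}\,
\chi(\eta_1)^{-k_1}\,\chi(\eta_2)^{-k_2}\,.
\end{equation}

\begin{lm}\label{pos}
If $k_1+k_2$ is even, every term of \eqref{sum} is positive.
\end{lm}

\begin{proof}
The numbers $\chi(\eta_j)$ are real and nonzero, which settles the case where
$k_1$ and $k_2$ are even. If both are odd, we must show
$\chi(\eta_1\star\eta_2)>0$. Fix $u$, and let $t_1$ vary in $(0,1)$.
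Multiplication by $\eta_1\star\eta_2$ is a continuous family of invertible
operators with real spectrum. At $t_1=t_2$, we have $\eta_1=\eta_2$, so the
spectrum is positive. Hence, the spectrum is positive for all $t_1$.
\end{proof}

\subsection{A vertex operator}\label{vertex}

We will recognize a character as an eigenvector of an auxiliary operator. For
$k>0$, let
$$J_k=t_2\,w^k\,p_k\,,\qquad J_{-k}=t_1^{-1}\,w^{-k}\,k\partial_k\,,$$
where $w$ is a formal variable. Define
$$\bV(w)=\ :\exp\sum_{n\neq0}\frac{\sigma_n}{n}\,J_n:\ .$$
The colons place all derivatives to the right of all variables. Let $\bV$ be
the coefficient of $w^0$ in $\bV(w)$. The operator $\bV$ preserves $\Lambda_d$.

\begin{lm}\label{comm}
$[\bM,\bV]=0$.
\end{lm}

\begin{proof}
The term of $\bM$ containing $-\cot(u/2)$ is a multiple of the degree operator.
Let $\bM'$ be $\bM$ without that term.

The product $\bM'\,\bV(w)$ is the normally ordered product in which
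$k\partial_k$ is replaced by $k\partial_k+t_2\sigma_kw^k$ in $\bM'$. Similarly,
$\bV(w)\,\bM'$ is the normally ordered product in which $p_k$ is replaced by
$p_k+t_1^{-1}\sigma_kw^{-k}$ in $\bM'$. After subtracting, we find
$$[\bM',\bV(w)]=\ :(T_2+T_1)\,\bV(w):\ ,$$
where
\begin{align*}
T_2&=\frac{t_1}{2}\sum_{m,n\neq0}\sigma_{m+n}\,J_mJ_n\,,\\
T_1&=\sum_{n>0}\Big(nc_n+\frac{t_2}{2}\sum_{k=1}^{n-1}\sigma_k\sigma_{n-k}\Big)
\,(J_n-J_{-n})\,.
\end{align*}
Let $J^\sigma=\sum_{n\ne0}\sigma_nJ_n$ and $J^c=\sum_{n\neq0}c_nJ_n$. The
identities
$$
\sigma_{m+n}=\sigma_mc_n+c_m\sigma_n\,,\qquad
\sum_{k=1}^{n-1}\sigma_k\sigma_{n-k}=\sigma_n\cot\frac u2-2nc_n\,,
$$
together with $1-t_2=t_1$ yield
$$
T_2=t_1\,J^\sigma J^c\,,\qquad
T_1=t_1\,w\frac{\partial J^c}{\partial w}+\frac{t_2}{2}\cot\frac u2\ J^\sigma
$$
under the normal ordering. Since
$w\frac{\partial}{\partial w}\bV(w)=\ :J^\sigma\,\bV(w):$, we conclude
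$$
[\bM',\bV(w)]=w\frac{\partial}{\partial w}
:\Big(t_1J^c+\frac{t_2}{2}\cot\frac u2\Big)\bV(w):\ .
$$
The right side has no $w^0$ term.
\end{proof}

\begin{lm}\label{simple}
For a dense set of parameters \eqref{range}, both $\bM$ and $\bV$ have simple
spectrum on $\Lambda_d$.
\end{lm}

\begin{proof}
The two discriminants are rational functions of $y^{1/2}$ and $t_2$. We must
show they are not identically zero. As $t_2\to0$, the operators $\bM$ and
$(\bV-1)/t_2$ tend to operators which are triangular in the basis $p_\mu$,
ordered by length. The diagonal entries are
$$
\sum_i\frac{\mu_i^2}{2}\cot\frac{\mu_iu}{2}-\frac d2\cot\frac u2
\qquad\text{and}\qquad
\sum_i\frac{\sigma_{\mu_i}^2}{\mu_i}
$$
respectively. The functions $\cot(ku/2)$ are linearly independent, and so are
the functions $\sigma_k^2=2-2\cos ku$. Hence, the diagonal entries are distinct
for general $u$.
\end{proof}

\section{Construction of a character}\label{char}

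\subsection{Equilibrium}

Define
$$
\zeta(z)=\frac{(1-yz)(1-y^{-1}z)}{(1-z)^2}
=\exp\sum_{k>0}\frac{\sigma_k^2}{k}\,z^k\,,
$$
where the second expression holds for $|z|<1$. We have $\zeta(z)=\zeta(1/z)$.
For real $x\neq0$, let
\begin{equation}\label{kernel}
G(x)=\log\zeta(e^x)=\sum_{k>0}\frac{\sigma_k^2}{k}\,e^{-k|x|}\,.
\end{equation}
Consider $d$ particles on the line with energy
\begin{equation}\label{energy}
\cE(x_1,\dots,x_d)=\sum_{i<j}G(x_i-x_j)
+\sum_i\Big(\log(1+e^{x_i})-t_2\,x_i\Big)\,.
\end{equation}

On the chamber $x_1<\dots<x_d$, the Hessian of $\cE$ is positive definite by
\eqref{kernel}. Moreover, $\cE$ tends to $+\infty$ at the walls and at
infinity. Hence, $\cE$ has a unique critical point in the chamber, which we
call the {\em equilibrium}. The equilibrium minimizes $\cE$ and depends
continuously on $u$ and $t_2$.

Let $s_i=e^{x_i}$ and $b_{ij}=G'(x_i-x_j)=-b_{ji}$. The equilibrium satisfies
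\begin{equation}\label{bethe}
\sum_{j\neq i}b_{ij}=t_2-\frac{s_i}{1+s_i}=\frac{1}{1+s_i}-t_1\,,
\qquad 1\le i\le d\,.
\end{equation}

\subsection{The Ruijsenaars-Schneider system}

For the moment, let the $x_i$ be free variables. Introduce further variables
$\xi_1,\dots,\xi_d$ and the Poisson bracket
$$
\{x_i,x_j\}=0\,,\qquad \{\xi_i,x_j\}=\delta_{ij}\,\xi_i\,,\qquad
\{\xi_i,\xi_j\}=b_{ij}\,\xi_i\xi_j\quad (i\neq j)\,.
$$
In terms of momenta $\theta_i$ conjugate to the $x_i$,
$$\xi_i=e^{\theta_i}\prod_{j\neq i}\zeta(s_i/s_j)^{1/2}\,.$$
Define $d\times d$ matrices $S$, $K$, and $A$ by
$$
S=\mathrm{diag}(s_1,\dots,s_d)\,,\qquad
K_{ij}=\frac{(1-y)\,s_i}{s_i-y\,s_j}\,,\qquad A_{ij}=\xi_i\,K_{ij}\,.
$$
We have $K_{ii}=1$ and, by the Cauchy determinant formula,
\begin{equation}\label{cauchy}
\det K=\prod_{i<j}\zeta(s_i/s_j)^{-1}\,.
\end{equation}
Let $\alpha$ be the column vector with entries $\xi_is_i$, and let $\beta$ be
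the row vector $(1,\dots,1)$. Then
\begin{equation}\label{rankone}
SA-yAS=(1-y)\,\alpha\beta\,.
\end{equation}
For $k>0$, let
$$P_k=\tr A^k\,,\qquad L_k=\tr SA^k=\beta A^{k-1}\alpha\,.$$
The last equality follows from \eqref{rankone}.

Up to conjugation by a diagonal matrix, $A$ is the Lax matrix of the hyperbolic
Ruijsenaars-Schneider system. We require the solution of the system
\cite{R,RS}: the functions $P_k$ Poisson commute, and the time 1 flow of
\begin{equation}\label{ham}
H=\sum_{k>0}\frac{\tau_k}{k}\,P_k
\end{equation}
carries $s_1,\dots,s_d$ to the eigenvalues of $S\exp\big(\sum_k\tau_kA^k\big)$.
In other words, for every conjugation invariant polynomial $F$,
\begin{equation}\label{flow}
e^{\{H,\,\cdot\,\}}\,F(S)=F\Big(S\exp\sum_{k>0}\tau_kA^k\Big)
\end{equation}
as power series in the $\xi_i$. For $F=\tr$, the terms of first and second
order in $\tau$ yield
\begin{equation}\label{PL}
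\{P_l,L_k\}=l\,L_{k+l}\,.
\end{equation}

\subsection{The twisted trace}

Let $\cA$ be the algebra of power series $f$ in $\xi_1,\dots,\xi_d$, with
coefficients analytic on the chamber, such that $f|_{\xi_i=0}$ is independent
of $x_i$ for every $i$. The algebra $\cA$ contains $P_k$ and $L_k$ and is
closed under the Poisson bracket. The derivations
$$
D_+=\sum_i\frac{s_i}{1+s_i}\,\xi_i\frac{\partial}{\partial\xi_i}\,,\qquad
D_-=\sum_i\frac{1}{1+s_i}\,\xi_i\frac{\partial}{\partial\xi_i}
$$
preserve $\cA$. Their sum $D=D_++D_-$ is the degree operator in $\xi$.

For $f\in\cA$, let $\lan f\ran$ denote the coefficient of
$\xi_1\xi_2\cdots\xi_d$ in $f$, evaluated at the equilibrium.

\begin{lm}\label{trace}
For $f,h\in\cA$,
$$
\lan\{f,h\}\ran=\lan h\,(t_2D-D_+)f\ran=\lan h\,(D_--t_1D)f\ran\,.
$$
\end{lm}

\begin{proof}
By the definition of $\cA$, the $x_i$-derivatives of $f$ and $h$ are divisible
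by $\xi_i$. The terms of $\{f,h\}$ which involve an $x_i$-derivative are
therefore divisible by $\xi_i^2$ and do not contribute. For
$I\subset\{1,\dots,d\}$, let $f_I$ be the coefficient of $\prod_{i\in I}\xi_i$
in $f$. We find
$$
\lan\{f,h\}\ran=\sum_I f_I\,h_{I^c}\sum_{i\in I}\sum_{j\notin I}b_{ij}
=\sum_I f_I\,h_{I^c}\sum_{i\in I}\sum_{j\neq i}b_{ij}\,,
$$
where the second equality holds by the antisymmetry of $b_{ij}$. The Lemma now
follows from \eqref{bethe}.
\end{proof}

\begin{lm}\label{master}
Let $\phi(z)$ be a power series with $\phi(0)=1$, and let $h$ be a power series
in the $P_k$. Then
$$
\lan h\ \frac{\det\big(1+S\phi(A)\big)}{\det(1+S)}\ran
=\lan h\ \big(\det\phi(A)\big)^{t_2}\ran\,.
$$
\end{lm}

\begin{proof}
Write $\phi(z)=\exp\sum_k\tau_kz^k$, and define $H$ by \eqref{ham}. Then
$DH=\log\det\phi(A)$. Let $\delta=\det(1+S)$. Since $\{H,\log\delta\}=D_+H$,
the operator
$$\cL f=\delta^{-1}\{H,\delta f\}=\{H,f\}+f\,D_+H$$
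preserves $\cA$. By Lemma \ref{trace},
$$\lan\cL f\ran=t_2\lan f\,DH\ran$$
for all $f\in\cA$. Since $\{H,DH\}=0$, the operator $\cL$ commutes with
multiplication by $DH$. By induction on $n$,
$$\lan\cL^nf\ran=\lan f\,(t_2DH)^n\ran\,.$$
Hence, $\lan e^{\cL}h\ran$ is the right side of the Lemma. On the other hand,
$\{H,h\}=0$ and \eqref{flow} imply
$$e^{\cL}h=\delta^{-1}\,e^{\{H,\,\cdot\,\}}(\delta h)
=h\ \frac{\det\big(1+S\phi(A)\big)}{\det(1+S)}\,.$$
No question of convergence arises, as $\cL$ raises the degree in $\xi$.
\end{proof}

\subsection{The caps}

Define a linear functional $\chi_0$ on $\Lambda_d$ by
$$\chi_0(p_\mu)=\sigma_1^{-d}\lan\prod_i\sigma_{\mu_i}P_{\mu_i}\ran\,.$$
Since $P_1=\sum_i\xi_i$, we have $\chi_0(\mathbf 1)=1$.

\begin{lm}\label{caps}
At the equilibrium,
\begin{align*}
\chi_0(\eta_1)^{-1}&=\sigma_1^d\ \prod_{i<j}\zeta(s_i/s_j)\ \prod_i(1+s_i)\,,\\
\chi_0(\eta_2)^{-1}&=\sigma_1^d\ \prod_{i<j}\zeta(s_i/s_j)\
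\prod_i(1+s_i^{-1})\,.
\end{align*}
\end{lm}

\begin{proof}
By the formula for the caps in Section \ref{facts},
$$\chi_0(\eta_j)=\sigma_1^{-d}\lan\det(1+A)^{t_j}\ran\,.$$
Lemma \ref{master} with $\phi=1+z$ and $h=1$ yields
$$\lan\det(1+A)^{t_2}\ran=\lan\det\big(1+(1+S)^{-1}SA\big)\ran\,.$$
Lemma \ref{master} with $\phi=(1+z)^{-1}$ and $h=\det(1+A)$ yields
$$\lan\det(1+A)^{t_1}\ran=\lan\det\big(1+(1+S)^{-1}A\big)\ran\,.$$
For a diagonal matrix $N$ independent of $\xi$, the coefficient of
$\xi_1\cdots\xi_d$ in $\det(1+NA)$ is $\det N\,\det K$. The proof is completed
by \eqref{cauchy}.
\end{proof}

\subsection{The eigenvalue equation}

\begin{lm}\label{det}
We have
$$\frac{\det\big(1+S\zeta(wA)\big)}{\det(1+S)}
=1+\sigma_1^2\sum_{k>0}w^k\,D_-L_k\,.$$
\end{lm}

\begin{proof}
Let $R=(1-wA)^{-1}$. Since $(1-y)(1-y^{-1})=\sigma_1^2$, relation
\eqref{rankone} implies
$$(1-ywA)\,S\,(1-y^{-1}wA)=(1-wA)\,S\,(1-wA)+\sigma_1^2\,w\,\alpha\beta\,.$$
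By the cyclic invariance of $\det(1+\,\cdot\,)$,
\begin{align*}
\det\big(1+S\zeta(wA)\big)
&=\det\big(1+R\,(1-ywA)\,S\,(1-y^{-1}wA)\,R\big)\\
&=\det\big(1+S+\sigma_1^2\,w\,R\alpha\beta R\big)\\
&=\det(1+S)\,\Big(1+\sigma_1^2\,w\,\beta R\,(1+S)^{-1}R\,\alpha\Big)\,.
\end{align*}
The derivation $D_-$ multiplies both $A$ and $\alpha$ on the left by
$(1+S)^{-1}$. Therefore,
\begin{align*}
\sum_{k>0}w^kD_-L_k=D_-(w\,\beta R\alpha)
&=w\,\beta R\,(1+S)^{-1}(wAR+1)\,\alpha\\
&=w\,\beta R\,(1+S)^{-1}R\,\alpha\,,
\end{align*}
as required.
\end{proof}

\begin{lm}\label{eigen}
$\chi_0\circ\bV=\big(1+\sigma_1^2\sum_is_i\big)\,\chi_0$.
\end{lm}

\begin{proof}
We change variables in $\Lambda$ by $p_k=\sigma_kP_k$. Then
$\bV=\sum_{k\geq0}C_kB_k$, where
\begin{align*}
\sum_{k\geq0}C_kw^k&=\exp\Big(t_2\sum_{l>0}\frac{\sigma_l^2}{l}P_l\,w^l\Big)
=\big(\det\zeta(wA)\big)^{t_2}\,,\\
\sum_{k\geq0}B_kw^k&=
\exp\Big(t_1^{-1}\sum_{l>0}w^l\frac{\partial}{\partial P_l}\Big)\,.
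\end{align*}
Differentiating the second series in $w$ gives
\begin{equation}\label{newton}
t_1\,n\,B_n=\sum_{l=1}^n l\,\frac{\partial}{\partial P_l}\,B_{n-l}\,.
\end{equation}

Let $h$ be a polynomial in the $P_l$, and let $k>0$. By Lemmas \ref{master} and
\ref{det},
$$\lan C_k\,h\ran=\sigma_1^2\lan h\,D_-L_k\ran\,.$$
By Lemma \ref{trace} and \eqref{PL},
$$
\lan h\,D_-L_k\ran=t_1k\lan L_k\,h\ran
-\sum_{l>0}l\lan L_{k+l}\,\frac{\partial h}{\partial P_l}\ran\,.
$$
For $f\in\Lambda_d$, we take $h=B_kf$ and sum over $k>0$. By \eqref{newton},
\begin{align*}
\lan(\bV-1)f\ran
&=\sigma_1^2\sum_{n>0}\lan L_n\Big(t_1nB_n
-\sum_{l=1}^{n-1}l\,\frac{\partial}{\partial P_l}B_{n-l}\Big)f\ran\\
&=\sigma_1^2\lan\sum_{n>0}n\,L_n\,\frac{\partial f}{\partial P_n}\ran\,.
\end{align*}
The derivation $\sum_is_i\,\xi_i\,\partial/\partial\xi_i$ sends $P_n$ to
$nL_n$, so the last sum is the derivation applied to $f$. The derivation
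multiplies the coefficient of $\xi_1\cdots\xi_d$ by $\sum_is_i$.
\end{proof}

We can now state the exact result behind Theorem \ref{main}.

\begin{Theorem}\label{exact}
For parameters \eqref{range}, the functional $\chi_0$ is a character of
$(\Lambda_d,\star)$. The squared norm $\lambda_0$ of $\chi_0$ satisfies
\begin{equation}\label{lam}
d!\,(t_1t_2)^d\ \leq\ \lambda_0\ \leq\ (d!)^2\,\sigma_1^{-2d}\,.
\end{equation}
If $k_1+k_2$ is even, then
\begin{equation}\label{lower}
\bZ_d(g\,|\,k_1,k_2)\ \geq\ \lambda_0^{g-1}\,\chi_0(\eta_1)^{-k_1}\,
\chi_0(\eta_2)^{-k_2}\ >\ 0\,,
\end{equation}
where $\chi_0(\eta_1)$ and $\chi_0(\eta_2)$ are given by Lemma \ref{caps}.
\end{Theorem}

\begin{proof}
The first claim is clear for $d=1$. For $d\geq 2$, suppose the parameters lie
in the dense set of Lemma \ref{simple}. By Lemmas \ref{comm} and \ref{eigen},
$\chi_0\circ\bM$ is a multiple of $\chi_0$. The characters form a basis of
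eigenvectors of the transpose of $\bM$, and the spectrum is simple. Hence,
$\chi_0$ is a multiple of a character. The multiple is 1 since
$\chi_0(\mathbf 1)=1$. By continuity, $\chi_0$ is a character for all
parameters \eqref{range}.

The left side of \eqref{lam} is the term $\mu=(1^d)$ of \eqref{norm}. The
matrix $K$ is conjugate by a diagonal matrix to the matrix with entries
$$\frac{(1-y)\sqrt{s_is_j}}{s_i-ys_j}\,.$$
The entries have modulus at most 1, because
$|s_i-ys_j|^2=(s_i-s_j)^2+\sigma_1^2s_is_j$. The number
$\lan\prod_iP_{\mu_i}\ran$ is a sum of $d!$ products of such entries, so
$$|\chi_0(p_\mu)|\leq\sigma_1^{-d}\,2^{\ell(\mu)}\,d!\,.$$
The right side of \eqref{lam} now follows from \eqref{norm}, since
$4t_1t_2\leq1$ and $\sum_\mu1/\fz(\mu)=1$.

Finally, \eqref{lower} is a consequence of \eqref{sum} and Lemma \ref{pos}.
\end{proof}

For example, let $d=2$ and $t_1=t_2=\frac12$. The equilibrium is determined by
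$s_1s_2=1$ and $s_1+s_2=2+\sigma_1$. The corresponding eigenvalue of $\bM$ is
$c_1/(2+\sigma_1)$, and $\chi_0(\eta_1)^{-1}=2\sigma_1^2(2+\sigma_1)$.

\section{Asymptotics}\label{asym}

\subsection{The minimal energy}

Fix $u$. By \eqref{kernel} and the Fourier series of the second Bernoulli
polynomial,
$$a:=\int_\R G(x)\,dx=4\sum_{k>0}\frac{1-\cos ku}{k^2}=u(2\pi-u)\,.$$
Let $e_d(t_2)$ be the minimum of the energy \eqref{energy}.

\begin{lm}\label{min}
Uniformly for $t_2$ in compact subsets of $(0,1)$,
$$e_d(t_2)=\frac23\sqrt{2a\,t_1t_2}\ d^{3/2}+O(d\log d)\,.$$
\end{lm}

\begin{proof}
Let $U(x)=\max(t_1x,-t_2x)$. The external potential satisfies
$$U(x)\leq\log(1+e^x)-t_2x\leq U(x)+\log2\,.$$
Define
$$m=\sqrt{2a\,t_1t_2\,d}\,,\qquad \rho(x)=\frac{\max\big(m-U(x),0\big)}{a}\,.$$
Direct integration shows
$$\int\rho=d\,,\qquad a\int\rho^2=\frac23\,md\,,\qquad
\int U\rho=\frac13\,md\,.$$
We must prove $e_d=\frac23md+O(d\log d)$. Since $G\geq 0$, Young's inequality
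yields
\begin{equation}\label{young}
\iint G(x-x')\,\rho(x)\,\rho(x')\,dx\,dx'\ \leq\ a\int\rho^2=\frac23\,md\,.
\end{equation}

For the upper bound, choose $x_1,\dots,x_d$ independently with density
$\rho/d$. By \eqref{young}, the expected value of $\cE$ is at most
$$\frac13\,md+\frac13\,md+d\log2\,.$$
As $\cE$ is symmetric, the same bound holds for $e_d$.

For the lower bound, let $G_d\leq G$ be the sum of the first $d$ terms of
\eqref{kernel}. We have
$$G_d(0)=O(\log d)\,,\qquad\int G_d\geq a-\frac8d\,,\qquad
\int|x|\,G_d(x)\,dx=O(1)\,.$$
The function $\rho$ is $O(\sqrt d)$ and has Lipschitz constant at most $1/a$.
Hence, uniformly in $x$,
\begin{equation}\label{conv}
(G_d*\rho)(x)\ \geq\ a\rho(x)-O(1)\ \geq\ m-U(x)-O(1)\,.
\end{equation}
The kernel $G_d$ is continuous and has nonnegative Fourier transform. The
associated quadratic form is therefore nonnegative on the signed measure
$\sum_i\delta_{x_i}-\rho\,dx$. After expanding and applying \eqref{young}, we
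obtain
$$
\sum_{i<j}G(x_i-x_j)\ \geq\ \sum_i(G_d*\rho)(x_i)-\frac13\,md
-\frac d2\,G_d(0)
$$
for every configuration. By \eqref{conv},
$\cE\geq md-\frac13md-O(d\log d)$.
\end{proof}

\subsection{The center of mass}

\begin{lm}\label{center}
At the equilibrium,
$$\sum_ix_i=\frac{\sqrt{2a}}{3}\ \frac{t_2-t_1}{\sqrt{t_1t_2}}\ d^{3/2}
+O\big(d^{5/4}\sqrt{\log d}\,\big)\,.$$
\end{lm}

\begin{proof}
The energy depends on $t_2$ only through the term $-t_2\sum_ix_i$. Using the
equilibrium for $t_2$ as a test configuration for $t_2+\epsilon$, we find
$$\epsilon\sum_ix_i\ \leq\ e_d(t_2)-e_d(t_2+\epsilon)$$
for small $\epsilon$ of either sign. By Lemma \ref{min} and the Taylor
expansion of $\sqrt{t_2(1-t_2)}$, the right side equals
$$\epsilon\ \frac{\sqrt{2a}}{3}\ \frac{t_2-t_1}{\sqrt{t_1t_2}}\ d^{3/2}
+O\big(\epsilon^2d^{3/2}+d\log d\big)\,.$$
The choices $\epsilon=\pm\,d^{-1/4}\sqrt{\log d}$ give the two required
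inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{caps} and the definition \eqref{energy},
\begin{align*}
-\log\chi_0(\eta_1)&=d\log\sigma_1+e_d(t_2)+t_2\sum_ix_i\,,\\
-\log\chi_0(\eta_2)&=d\log\sigma_1+e_d(t_2)-t_1\sum_ix_i\,.
\end{align*}
Lemmas \ref{min} and \ref{center}, together with $t_1+t_2=1$, yield
\begin{align*}
-\log\chi_0(\eta_1)&=\frac{\sqrt{2a}}{3}\sqrt{\frac{t_2}{t_1}}\ d^{3/2}
+O\big(d^{5/4}\sqrt{\log d}\,\big)\,,\\
-\log\chi_0(\eta_2)&=\frac{\sqrt{2a}}{3}\sqrt{\frac{t_1}{t_2}}\ d^{3/2}
+O\big(d^{5/4}\sqrt{\log d}\,\big)\,.
\end{align*}
By \eqref{lam}, $\log\lambda_0=O(d\log d)$. Since $a=u(2\pi-u)$, the logarithm
of the contribution of $\chi_0$ to $\bZ_d$ equals
$$\bS\,d^{3/2}+O\big(d^{5/4}\sqrt{\log d}\,\big)\,.$$
Theorem \ref{main} follows from \eqref{lower}. \qed

\vspace{10pt}
The sum \eqref{sum} has only $\exp O(\sqrt d)$ terms. An upper bound matching
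Theorem \ref{main} is therefore equivalent to the statement that no other
character contributes more than $\chi_0$ at order $d^{3/2}$. We expect the
statement holds for $k_1,k_2\geq0$ and almost all $u$.

\subsection{Proofs of the Corollaries}

Suppose Corollary \ref{conn} fails. Then there are constants $B\geq1$ and
$0<c<\bS$ for which $|\bF_n|\leq B\exp(c\,n^{3/2})$ for all $n$. Since
$\sum_i\mu_i^{3/2}\leq d^{3/2}$ for every partition $\mu$ of $d$,
$$\bZ_d\ \leq\ \sum_{|\mu|=d}\ \prod_i|\bF_{\mu_i}|\ \leq\
(2B)^d\exp\big(c\,d^{3/2}\big)\,,$$
which contradicts Theorem \ref{main}.

For Corollary \ref{coef}, recall that $\log|Q_d|$ has mean zero on the unit
circle. Hence,
$$\log\sum_n|a_{n,d}|\ \geq\ \frac1{2\pi}\int_0^{2\pi}\log\bZ_d\ du\,.$$
Lemma \ref{caps} shows $\chi_0(\eta_j)^{-1}\geq\sigma_1^d$. Since
$k_1,k_2\geq0$, Theorem \ref{exact} implies
$$d^{-3/2}\log\bZ_d\ \geq\ -B'\,\big(1+|\log\sigma_1|\big)$$
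with $B'$ independent of $d$ and $u$. The right side is integrable in $u$. By
Fatou's lemma and Theorem \ref{main}, the lower limit in Corollary \ref{coef}
is at least the mean value of $\bS$ over $u$. The evaluation
$$\frac1{2\pi}\int_0^{2\pi}\sqrt{u(2\pi-u)}\ du=\frac{\pi^2}{4}$$
completes the proof. \qed

\end{document}
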